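\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,enumerate}

\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\Gam}{\Gamma}
\newcommand{\gam}{\gamma}
\newcommand{\Om}{\Omega}
\newcommand{\ep}{\epsilon}
\newcommand{\lam}{\lambda}
\newcommand{\Lam}{\Lambda}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fp}{\mathfrak p}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cX}{\mathcal X}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\pr}{pr}

\numberwithin{equation}{section}
\theoremstyle{plain}
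\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\title[Bowen-Margulis or Haar]{Bowen-Margulis or Haar: measures of full entropy for convex projective manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the Hilbert geodesic flow of a convex projective manifold with strongly irreducible holonomy, in any dimension, without assuming compactness, rank one, or any regularity of the boundary. We classify the ergodic probability measures whose entropy equals the critical exponent, the largest value possible. After splitting off a tensor factor, either the measure is the Bowen-Margulis measure, or the holonomy group is a lattice of higher rank and the measure is Haar measure.
\end{abstract}

\maketitle

\section{Introduction}

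In 2017, Bray constructed a Bowen-Margulis measure for the Hilbert geodesic flow of the Benoist 3-manifolds, and showed that it is ergodic and has maximal entropy \cite[Theorem 1.1]{Bray}. Blayac extended this to all non-elementary rank one convex projective manifolds with compact convex core, and added uniqueness and mixing \cite[Theorem 1.1]{Bl25}. In this paper we drop both compactness and rank one. Other measures then appear, and we determine what they are.

A \emph{convex projective manifold} is a quotient $M=\Om/\Gam$ of a properly convex open set $\Om\subset\PP(V)$ by a discrete torsion-free group of projective transformations. Every flow-invariant probability measure on $T^1M$ has entropy at most the critical exponent $\delta_\Gam$ (Proposition \ref{prop:pole}). We say it has \emph{full entropy} if equality holds. For closed manifolds, $\delta_\Gam$ is the topological entropy, so these are the measures of maximal entropy.

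We assume that $\Gam$ is \emph{strongly irreducible}: its finite index subgroups act irreducibly on $V$. The identity component $G$ of its Zariski closure is then semisimple. Our central result is the following.

\begin{theorem}\label{thm:main}
Let $M=\Om/\Gam$ be a convex projective manifold. Suppose that $\Gam$ is strongly irreducible and is not virtually a direct product of two infinite groups. If $\mu$ is an ergodic measure of full entropy, then one of the following holds.
\begin{enumerate}[(a)]
\item Every Bowen-Margulis measure is a positive multiple of $\mu$, there is no other measure of full entropy, and almost every geodesic has smooth extremal endpoints.
\item The group $G$ has real rank at least two, $\Gam\cap G$ is a lattice in $G$, and $\mu$ is the image of the Haar probability measure on $(\Gam\cap G)\backslash G$ under $x\mapsto xv_0$, for some $v_0\in T^1\Om$.
\end{enumerate}
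Conversely, a Bowen-Margulis measure of total mass one has full entropy.
\end{theorem}

In (b) the group $G$ need not preserve $\Om$. That $xv_0\in T^1\Om$ for almost every $x$ is part of the conclusion. Two consequences are immediate.

\begin{corollary}\label{cor:bm}
Suppose $\Gam$ is strongly irreducible, and is neither virtually a product of two infinite groups nor virtually a lattice in a group $G$ of higher rank. Then a probability measure has full entropy if and only if it is a Bowen-Margulis measure. Such a measure is unique and ergodic.
\end{corollary}

The holonomy of a Benoist 3-manifold is Zariski dense \cite{Ben03}, and it is not a lattice because it preserves $\Om$. So Corollary \ref{cor:bm} contains Bray's theorem.

\begin{corollary}
Suppose $\Gam$ is strongly irreducible, $G$ is simple, and no geodesic of $\Om$ joins two extremal points. If there is a measure of full entropy, then $\Gam\cap G$ is a lattice in $G$.
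\end{corollary}

This applies to every Zariski dense discrete torsion-free subgroup of $\PSL(n,\R)$, $n\geq3$, acting on positive definite matrices.

For products the answer is the same, on one of the factors. We describe a unit tangent vector by a pair of vectors over its endpoints, as in Section \ref{sec:cones}.

\begin{theorem}\label{thm:general}
Let $\Gam$ be strongly irreducible and let $\mu$ be an ergodic measure of full entropy. There are decompositions $G=G'\times G''$ and $V=V'\otimes V''$, with $G''$ possibly trivial, such that the product of $\Gam'=\Gam\cap G'$ and $\Gam''=\Gam\cap G''$ has finite index in $\Gam$, and one of the following holds.
\begin{enumerate}[(a)]
\item The group $\Gam'$ preserves a properly convex open set $\Om'\subset\PP(V')$, and $\mu$ is the image of a Bowen-Margulis probability measure of $\Om'/\Gam'$ under $(x^-,x^+)\mapsto(x^-\otimes y^-,x^+\otimes y^+)$, for some fixed $y^\pm\in V''$.
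\item The group $G'$ has real rank at least two, $\Gam'$ is a lattice in $G'$, and $\mu$ is the image of the Haar probability measure on $\Gam'\backslash G'$ under $x\mapsto xv_0$, for some $v_0\in T^1\Om$.
\end{enumerate}
\end{theorem}

Neither exception in Corollary \ref{cor:bm} can be removed. A uniform lattice in $\PSL(3,\R)$ acting on positive definite matrices has $\delta_\Gam=2$. The vectors whose endpoints have ranks $(1,2)$, and those whose endpoints have ranks $(2,1)$, carry two Haar measures of entropy $2$. Next, let $\Gam_0<\SO_0(2,1)$ be a closed surface group preserving the round cone $C_0$, and let $\Gam=\Gam_0\times\Gam_0$ act on the convex cone generated by $C_0\otimes C_0$. Then $\delta_\Gam=1$. The discs $\PP(C_0\otimes y)$, $y\in C_0$, project to a continuum of disjoint closed hyperbolic surfaces, each with a Liouville measure of entropy $1$.

We do not treat groups which fail to be strongly irreducible. For noncompact $M$ we do not claim that the supremum of the entropies is always $\delta_\Gam$; the theorems describe the measures which reach this value.

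\subsubsection*{Historical remarks}

On a closed strictly convex manifold the geodesic flow is Anosov \cite{Ben1}. Bray's work on the nonstrictly convex 3-manifolds of \cite{Ben4} followed Knieper's treatment of rank one Riemannian manifolds \cite{Kn98}. The general rank one theory is due to Blayac \cite{Bl25} and Blayac and Zhu \cite{BZ}. Zimmer \cite{Zim} showed that an irreducible closed convex projective manifold has rank one or is locally symmetric.

Without compactness, Otal and Peign\'e \cite{OP} proved in pinched negative curvature that a measure of maximal entropy exists exactly when the Bowen-Margulis measure is finite, and is then unique. Crampon \cite{CrThese} adapted this to strictly convex domains with $C^1$ boundary, and Liu and Liu \cite{LL} recently extended it to rank one manifolds of nonpositive curvature. In these settings alternative (b) is excluded by hypothesis.

The closest precedent for (b) is the rigidity theorem of Fr\k{a}czyk and Lee \cite{FL} for finite Bowen-Margulis-Sullivan measures in higher rank. Their measures are invariant under a full Cartan subgroup from the outset. Ours is invariant only under a flow, and at first it lifts only to a quotient of $\Gam\backslash G$ by a possibly noncompact group.

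Several ideas below have earlier sources. Zimmer \cite{Zim} used limits of automorphisms to produce a nondiscrete Zariski dense semigroup acting on a boundary face. Extra invariance coming from loops of stable and unstable leaves goes back to Brin \cite{Brin}. Rigidity of limit sets which contain many chambers of an apartment is the theme of Kleiner and Leeb \cite{KL} and Quint \cite{Q05}; see also Dey and Hurtado \cite{DH}.

\subsubsection*{Structure of the paper}

Section \ref{sec:prelim} fixes notation, and Section \ref{sec:asymptotic} relates boundary faces to Lyapunov exponents. In Section \ref{sec:series} we use Poincar\'e series to show that, for a measure of full entropy, a typical past and a typical future can be spliced into a typical geodesic. Section \ref{sec:bm} treats measures with extremal endpoints. Section \ref{sec:limitsets} contains two results on limit sets. In Section \ref{sec:haar} we show that a nontrivial face forces additional symmetry of the measure, and we finish the classification with Ratner's theorem.

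\section{Preliminaries}\label{sec:prelim}

\subsection{Cones}\label{sec:cones}

Let $C\subset V$ be an open convex cone over $\Om$ and let $C^*\subset V^*$ be the closed dual cone. Write $z\leq z'$ if $z'-z\in\overline C$. For nonzero $p\in\overline C$ put
\[
\|z\|_p=\inf\{s>0:-sp\leq z\leq sp\}\in[0,\infty].
\]
For $p\in C$ this is a norm, and $\|\cdot\|_p$ also denotes the operator norm. The Hilbert distance is $d(p,q)=\frac12\log(\|p\|_q\|q\|_p)$. We use the same letter for a projective point or map and for a linear representative. Representatives of elements of $\Gam$ are chosen to preserve $C$.

Fix $o\in C$ and write $\|\cdot\|=\|\cdot\|_o$. A linear map $T$ with $T\overline C\subset\overline C$ has $\|T\|=\|To\|$. Thus
\[
|\gam|:=d(o,\gam o)=\tfrac12\log(\|\gam\|\|\gam^{-1}\|).
\]
The critical exponent $\delta=\delta_\Gam<\infty$ is the abscissa of convergence of $\sum e^{-s|\gam|}$. Put $\Gam_t=\{\gam:t\leq|\gam|<t+1\}$.

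A vector $v\in T^1\Om$ is a pair $(v^-,v^+)$ in $\partial C$ with $v^-+v^+\in C$, up to a common scalar. Its footpoint is $\pi v=v^-+v^+$, and the geodesic flow is $\phi^tv=(e^{-t}v^-,e^tv^+)$. We use the metric $\max_{0\leq t\leq1}d(\pi\phi^tv,\pi\phi^tw)$ on $T^1\Om$. Measures on a quotient by $\Gam$ are identified with their invariant lifts.

\emph{Crampon's lemma} states that two segments $c_1,c_2\colon[0,1]\to\Om$ of constant speed satisfy
\[
d(c_1(t),c_2(t))\leq d(c_1(0),c_2(0))+d(c_1(1),c_2(1)).
\]
See \cite[Lemma 8.3]{Cr09} and \cite[Appendix A]{Bl20}.

\subsection{Boundary points}

For nonzero $x\in\partial C$, the open face $F(x)$ consists of the $z$ with $cx\leq z\leq c'x$ for some $c,c'>0$. Let $E(x)$ be its span, which is the set where $\|\cdot\|_x$ is finite. Let $K(x)$ be the common kernel of all $\alpha\in C^*$ with $\alpha(x)=0$; it depends only on $F(x)$. The point $x$ is \emph{extremal} if $E(x)$ is a line, and \emph{smooth} if $K(x)$ is a hyperplane. The formula for $d$ gives, for points of $\Om$,
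\begin{equation}\label{eq:faces}
p_n\to x,\quad q_n\to y,\quad\sup d(p_n,q_n)<\infty\quad\Longrightarrow\quad y\in F(x).
\end{equation}
Conversely, rays ending in the same open face stay at bounded distance.

For $v\in T^1\Om$ put $\|z\|_{v,t}=\|z\|_{v^++e^{-2t}v^-}$. This is nondecreasing in $t$, and tends to $\|z\|_{v^+}$ as $t\to\infty$. As $t\to-\infty$ it tends to
\begin{equation}\label{eq:seminorm}
\|z\|_{v,-\infty}=\max\{|\alpha(z)|:\alpha\in C^*,\ \alpha(v^-)=0,\ \alpha(v^+)=1\},
\end{equation}
a seminorm with kernel $K(v^-)$. In particular, two geodesics with a common smooth endpoint are asymptotic after a time shift. Indeed, if $v^-=w^-$ is smooth, we may shift $w$ so that $w^+-v^+\in K(v^-)$, and then $\|w^+-v^+\|_{v,t}\to0$ as $t\to-\infty$.

\subsection{Conformal densities}

Points $\xi$ of the horofunction boundary correspond to limits $\beta_\xi(p,q)$ of $d(p,z)-d(q,z)$. The identity of $\Om$ extends continuously to a map $\xi\mapsto\bar\xi$ from this boundary onto $\partial\Om$ \cite{Walsh}. If $q\in[p,\bar\xi)$ then $\beta_\xi(p,q)=d(p,q)$.

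A \emph{conformal density} is a family $(\nu_p)_{p\in\Om}$ of finite nonzero measures on the horofunction boundary with $\gam_*\nu_p=\nu_{\gam p}$ and $d\nu_p/d\nu_q=e^{-\delta\beta_\xi(p,q)}$. Patterson's construction provides one. The associated \emph{Bowen-Margulis measure} is
\[
e^{\delta(\beta_\xi(o,p)+\beta_\eta(o,p))}\,d\nu_o(\xi)\,d\nu_o(\eta)\,dt.
\]
Here $(\xi,\eta)$ ranges over the pairs for which the segment $(\bar\xi,\bar\eta)$ lies in $\Om$, $p$ is any point of that segment, and $dt$ is length along it. This defines a flow-invariant Radon measure on $T^1M$, possibly zero. See \cite{Bl25}.

\subsection{The Zariski closure}

A strongly irreducible group preserving $\Om$ is proximal \cite{Ben00}. It follows that $G$ is a direct product of noncompact adjoint simple groups, and that $V$ is a tensor product of proximal irreducible representations of the factors. Let $\fg\subset\End(V)$ be the Lie algebra of $G$ and $\fa$ a Cartan subspace.

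For $b\in\fg$ diagonalizable over $\R$, let $L_b$ be its centralizer in $G$. Let $U_b$ be the unipotent group defined by the positive eigenvalues of $\ad b$, and let $P_b=L_bU_b$. We identify $G/P_b$ with the set of conjugates of $P_b$. When $\Gam<G$, let $\Lam_b\subset G/P_b$ be the limit set, and put
\[
\cX_b=\{x\in G:xP_b\in\Lam_b,\ xP_{-b}\in\Lam_{-b}\}.
\]
For $b\in\fa$, call $x\in G$ \emph{$b$-loxodromic} if $\Gam$ contains an element $xme^{b'}x^{-1}$, where $b'\in\fa$ is regular, $P_{b'}\subset P_b$, and $m$ is in the maximal compact subgroup of $L_{b'}$. We use the following standard facts; see \cite[Section 3]{Ben97}.
\begin{enumerate}
\item[(L1)] $\Lam_b$ is the unique $\Gam$-minimal subset of $G/P_b$. Its nonempty open subsets are Zariski dense. If $P_b\subset P_c$, it projects onto $\Lam_c$.
\item[(L2)] The cosets $xL_b$ of $b$-loxodromic points are dense in $\cX_b$. The action of $\Gam$ on $\Lam_b\times\Lam_{-b}$ is topologically transitive.
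\item[(L3)] If $xe^{s_nb}g_n\in\Gam$, with $s_n\to\infty$ and $\log\|\Ad g_n\|=o(s_n)$, then $xP_b\in\Lam_b$.
\item[(L4)] If $b$ is regular, the line of $V^*$ fixed by a member of $\Lam_b$ is spanned by an element of $C^*$.
\end{enumerate}
The last fact holds at attracting fixed points because $\Gam$ preserves $C^*$, and hence in general.

\subsection{Standing assumptions}

From now on $\Gam$ is strongly irreducible and $\mu$ is an ergodic flow-invariant probability measure on $T^1M$, of entropy $h(\mu)$. In Sections \ref{sec:limitsets} and \ref{sec:haar} we also assume $\Gam<G$. For $B\subset T^1\Om$ we write
\[
S(B)=\{\gam\in\Gam:\phi^tB\cap\gam B\neq\varnothing\text{ for some }t>0\}.
\]

\section{Asymptotic geometry}\label{sec:asymptotic}

Put $p_t=e^{-t}v^-+e^tv^+$. The norms $\|\cdot\|_{p_t}$ change by a factor of at most $e$ per unit time, and define a linear cocycle over the flow on $T^1M$. By Oseledets' theorem, for almost every $v$ there is a diagonalizable $\lam(v)\in\End(V)$, equivariant and flow-invariant, with
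\begin{equation}\label{eq:oseledets}
\|z\|_{p_t}=e^{o(t)}\|e^{-t\lam(v)}z\|\qquad\text{as }t\to\pm\infty,\text{ uniformly in }z.
\end{equation}
If $[\lam(v),X]=\chi X$ and $X\neq0$, then $\|X\|_{p_t}=e^{-\chi t+o(t)}$. So the eigenspaces of $\ad\lam(v)$ are the Oseledets spaces of $\End(V)$. Since $\fg$ is an invariant subbundle, $\lam(v)$ normalizes $\fg$. By Schur's lemma it belongs to $\fg$ modulo scalars, and we regard it as an element of $\fg$ when convenient.

The Lie algebra of $P_{\pm\lam(v)}$ consists of the $X\in\fg$ for which $\|X\|_{p_t}$ grows subexponentially as $t\to\pm\infty$. Hence
\begin{equation}\label{eq:flag}
P_{\pm\lam(v)}\text{ depends only on }F(v^\pm).
\end{equation}

\begin{lemma}\label{lem:faces}
For almost every $v$, the top eigenspace of $\lam(v)$ is $E(v^+)$, with eigenvalue $1$, and the sum of the other eigenspaces is $K(v^-)$. The projection $\Pi_v$ onto $E(v^+)$ along $K(v^-)$ maps $C$ onto $F(v^+)$. On $E(v^+)$ all the norms $\|\cdot\|_{v,t}$ equal $\|\cdot\|_{v^+}$. The symmetric statements hold for the bottom eigenvalue $-1$.
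\end{lemma}

\begin{proof}
Consider the cocycle $\|\cdot\|_{v,t}=e^t\|\cdot\|_{p_t}$. On the invariant subbundle $K(v^-)$, the quantity $\sup_z\|z\|_{v,-t}/\|z\|_{v,0}$ is at most $1$ for $t\geq0$ and tends to $0$. Its logarithm has negative integral for large $t$, so by Kingman's theorem all exponents on $K(v^-)$ are positive. The quotient $V/K(v^-)$ has the invariant norm \eqref{eq:seminorm}, so its exponents vanish. Thus the Oseledets space $V_0$ of exponent zero is a complement to $K(v^-)$, which is the sum of the others.

The finite function $\sup_{z\in V_0}\|z\|_{v,0}/\|z\|_{v,-\infty}$ is nondecreasing along orbits and tends to $1$ in backward time. By recurrence it equals $1$ almost everywhere. So $\|\cdot\|_{v,t}$ is independent of $t$ on $V_0$, and $V_0\subset E(v^+)$. Vectors outside $V_0$ have unbounded norm as $t\to\infty$, so $V_0=E(v^+)$.

If $0\leq z\leq v^-+v^+$, then \eqref{eq:seminorm} gives
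\[
\|2\Pi_vz-v^+\|_{v^+}=\|2z-v^+\|_{v,-\infty}\leq1,
\]
that is, $0\leq\Pi_vz\leq v^+$. Since $\Pi_v$ is an open map onto $E(v^+)$, we get $\Pi_vC\subset F(v^+)$. Equality follows from $v^-+F(v^+)\subset C$.
\end{proof}

\begin{lemma}\label{lem:returns}
Every $B\subset T^1\Om$ of positive measure contains a decreasing sequence of compact sets $B_n$ of positive measure, shrinking to a vector $v$, with the following property. If $a_n\in S(B_n)$ and $|a_n|\to\infty$, then every limit point of $a_n/\|a_n\|$ has image $E(v^+)$ and kernel $K(v^-)$, and every limit point of $a_n^{\pm1}o$ in $\overline\Om$ lies in $F(v^\pm)$.
\end{lemma}

\begin{proof}
By the theorems of Lusin and Egorov, we may assume that $B$ is compact, that Lemma \ref{lem:faces} holds on $B$ with $\Pi_w$ continuous, and that $\|z\|_{w,-t}/\|z\|_{w,0}\to0$ uniformly for $w\in B$ and $z\in K(w^-)$. Take $v$ in the support of $\mu|_B$, and let $B_n$ be its closed $1/n$-neighborhood in $B$.

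Write $\phi^{t_n}v_n=a_nw_n$ with $v_n,w_n\in B_n$, represented by pairs converging to $(v^-,v^+)$. Scale $a_n$ so that $a_nw_n^+=v_n^+$. Then $\|a_nz\|_{v_n,0}=\|z\|_{w_n,-t_n}$. So $a_n$ maps $E(w_n^+)$ isometrically onto $E(v_n^+)$, and its norm on $K(w_n^-)$ tends to zero. This proves the first assertion. The second follows from \eqref{eq:faces}.
\end{proof}

\section{Entropy and Poincar\'e series}\label{sec:series}

\subsection{A lower bound}

The returns to any set of positive measure produce at least a simple pole. The first half of the proof is Katok's covering argument \cite{Katok}.

\begin{proposition}\label{prop:pole}
We have $h(\mu)\leq\delta$. For every compact $B\subset T^1\Om$ of positive measure,
\[
\liminf_{\ep\to0^+}\ \ep\sum_{\gam\in S(B)}e^{-(h(\mu)+\ep)|\gam|}>0.
\]
\end{proposition}

\begin{proof}
Write $h=h(\mu)$. Suppose $\pi B$ lies within $R$ of $o$, and let $\theta>0$ be the measure of the image $\bar B\subset T^1M$. All but countably many time maps are ergodic \cite{PS}, so we may choose $\tau>2R$ with $\phi^\tau$ ergodic. Let $D_n$ be the set of $v\in\bar B\cap\phi^{-n\tau}\bar B$ such that $\phi^{j\tau}v\in\bar B$ for at least $\theta n/2$ integers $0<j<n$. By the ergodic theorem, $\mu(D_n)\geq\theta^2/2$ for infinitely many $n$. We consider only those $n$. Let $W_n$ be the set of $\gam$ with $\phi^{n\tau}v\in\gam B$ for some $v\in B$ over $D_n$. We claim that
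\begin{equation}\label{eq:katok}
\liminf\tfrac1n\log\#W_n\geq\tau h.
\end{equation}

Let $\mathcal P=\{P_0,\dots,P_k\}$ be a partition of $T^1M$ with $P_1,\dots,P_k$ compact, and let $\mathcal Q=\{P_0,T^1M\smallsetminus P_0\}$. Cut $B$ into $J$ pieces of very small diameter. Sort the lifts $v\in B$ of points of $D_n$ according to the element $\gam\in W_n$ and the pieces containing $v$ and $\gam^{-1}\phi^{n\tau}v$. This gives at most $J^2\#W_n$ classes. By Crampon's lemma, at each time in $[0,n\tau]$ a class is so small that it meets at most one of $P_1,\dots,P_k$. So within a class the $\mathcal Q$-name of length $n$ determines the $\mathcal P$-name. The Shannon-McMillan theorem, applied to both partitions, bounds the left side of \eqref{eq:katok} below by $h_\mu(\phi^\tau,\mathcal P)-H_\mu(\mathcal Q)$. By inner regularity the supremum of these numbers is $\tau h$. This proves the claim. Since $|\gam|\leq n\tau+2R$ on $W_n$, we get $h\leq\delta$.

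For each $\gam\in W_n$ fix one vector $v$ as above. For each of its return times $j$ fix $\gam_j$ with $\phi^{j\tau}v\in\gam_jB$. The $\gam_j$ are distinct because $\tau>2R$. Cutting at any $k$ of these times gives a factorization $\gam=a_0\cdots a_k$ with $a_i\in S(B)$ and $\sum|a_i|\leq n\tau+2R(k+1)$. Different cuts give different factorizations. So with $s=h+\ep$,
\[
\Big(\sum_{a\in S(B)}e^{-s|a|}\Big)^{k+1}\geq\#W_n\binom{\lceil\theta n/2\rceil}{k}e^{-s(n\tau+2R(k+1))}.
\]
Take $\ep<\theta/2$ and $k=\lfloor\ep n\rfloor$. The binomial coefficient is at least $(\theta/2\ep)^k$. Taking $k$th roots and using \eqref{eq:katok}, we find that the series is at least $(\theta/2\ep)e^{-\tau-2Rs}$.
\end{proof}

\subsection{An upper bound}

The next lemma is a supermultiplicativity argument, in the spirit of \cite{Q02}.

\begin{lemma}\label{lem:upper}
Let $S\subset\Gam$, let $\cU$ be a nonempty set of subspaces of $V$, and let $c>0$. Suppose that for every $a\in S$, scaled so that $\|a\|=1$, and every $E\in\cU$:
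\begin{enumerate}[(i)]
\item $aE\in\cU$, and $\|az\|\geq c\|z\|$ for $z\in E$;
\item $\|\alpha|_E\|+\alpha(a^{-1}o)/\|a^{-1}\|\geq c\,\alpha(o)$ for all $\alpha\in C^*$.
\end{enumerate}
Then $\#(S\cap\Gam_t)=O(e^{\delta t})$.
\end{lemma}

\begin{proof}
Suppose $a,a'\in S\cap\Gam_t$ and $aE=a'E'$ with $E,E'\in\cU$. Put $g=a^{-1}a'$ and let $\alpha\in C^*$. A unit vector of $E$ has the form $gz'$ with $\|z'\|\leq1/c$, so $\|\alpha|_E\|\leq\alpha(go)/c$. Also
\[
a^{-1}o=ga'^{-1}o\leq\|a'^{-1}\|\,go\leq e^2\|a^{-1}\|\,go.
\]
By (ii), $c\,o\leq(c^{-1}+e^2)go$, which bounds $\|g^{-1}\|$. By symmetry $\|g\|$ is bounded too. So $g$ belongs to a finite set, of cardinality $J$ depending only on $c$.

Fix $E\in\cU$. If $\gam=a_1\cdots a_n$ with $a_i\in S\cap\Gam_t$, then $\gam E=a_1E'$ for some $E'\in\cU$. Thus $\gam$ leaves at most $J$ choices for $a_1$, and has at most $J^n$ such factorizations. Hence
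\[
\#(S\cap\Gam_t)^n\leq J^n\,\#\{\gam:|\gam|\leq n(t+1)\}.
\]
Take $n$th roots and let $n\to\infty$.
\end{proof}

\subsection{Splicing}

\begin{proposition}\label{prop:splice}
Suppose $h(\mu)=\delta$. Let $\cT\subset T^1\Om$ be a $\Gam$-invariant set of full measure. Let $B$ have positive measure, and let $f\in\Gam$ satisfy $fE(w^+)\cap K(v^-)=0$ for all $v,w\in B$. Then there are $v_1,v_2\in B$ and $v_3\in\cT$ with
\[
v_3^-\in F(v_1^-),\qquad v_3^+\in F(fv_2^+).
\]
\end{proposition}

\begin{proof}
Choose compact sets $\cK_j\subset\cT$ whose images in $T^1M$ have measure tending to $1$. By Egorov's theorem we may assume that, for each $j$, the time averages of the indicator of $\Gam\cK_j$ converge uniformly on $B$ to its mean. Take $B_n$ and $v$ from Lemma \ref{lem:returns}, and put $S_n=\{a\in S(B_n):|a|\geq n\}$.

\emph{Step 1: few products.} The map $\Pi_vf$ is invertible on $E(v^+)$ and sends the closure of $F(v^+)$ into itself. So $\Pi_vfv^+\in F(v^+)$. An element of $C^*$ vanishing at $v^-$ and $fv^+$ therefore vanishes at $v^+$, and is zero. Thus $v^-+fv^+\in C$. By Lemma \ref{lem:returns} there is an $R$ such that, for large $n$ and all $a,b\in S_n$, the segment $[a^{-1}o,fbo]$ passes within $R$ of $o$. Equivalently,
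\begin{equation}\label{eq:near}
[o,afbo]\text{ passes within }R\text{ of }ao.
\end{equation}

Consider sequences $\gam_n=a_nfb_n$ with $a_n,b_n\in S_n$. By transversality, every limit point of $\gam_n/\|\gam_n\|$ has image $E(v^+)$ and kernel $K(v^-)$. The segment $[o,\gam_n^{-1}o]$ passes within $R+|f|$ of $b_n^{-1}o$, so every limit point of $\gam_n^{-1}o$ lies in $F(v^-)$. No nonzero element of $C^*$ vanishes both on $E(v^+)$ and at such a point. Both sets of limit points are compact. It follows that for large $n$ the set $S_nfS_n$ satisfies Lemma \ref{lem:upper}, with $\cU$ a small compact neighborhood of $E(v^+)$ in the Grassmannian. Fix such an $n$.

\emph{Step 2: many factorizations.} Let $r(\gam)$ be the number of pairs $(a,b)\in S_n^2$ with $afb=\gam$. It is finite by \eqref{eq:near}. For $s=\delta+\ep$ with $\ep$ small, Proposition \ref{prop:pole} and Step 1 give
\[
\sum_\gam r(\gam)e^{-s|\gam|}\geq\frac{c_1}{\ep^2},\qquad\sum_{\gam\in S_nfS_n}|\gam|e^{-s|\gam|}\leq\frac{c_2}{\ep^2}.
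\]
Hence $r(\gam)\geq c_3|\gam|$ for infinitely many $\gam$, with $c_3>0$.

\emph{Step 3: passing to the limit.} For such a $\gam$, write $\gam=a_ifb_i$ for $1\leq i\leq r$, ordered according to the points of $[o,\gam o]$ given by \eqref{eq:near}. Choose $w\in B_n$ and $t>0$ with $\phi^tw\in a_rB_n$. By Crampon's lemma each $a_io$ is at bounded distance from $\pi\phi^{t_i}w$ for some $t_i\in[0,t]$, and $t\leq|\gam|+O(1)$. A unit interval contains boundedly many of the $t_i$. So the intervals $[t_i,t_i+1]$ with $|\gam|^{1/2}\leq t_i\leq t-|\gam|^{1/2}$ fill a definite proportion of $[0,t]$. For a fixed large $j$ and all large $|\gam|$, one of these intervals contains a time $t'$ with $\phi^{t'}w\in\Gam\cK_j$.

The vector $w'=a_i^{-1}\phi^{t'}w$ lies in a fixed compact subset of $\Gam\cK_j$. The point $a_i^{-1}o$ is at bounded distance from the backward ray of $w'$, and from the backward ray of some $w_1\in B_n$. The point $a_i^{-1}a_ro$ is at bounded distance from the forward ray of $w'$. It is also at bounded distance from $[o,fb_io]$, hence from the forward ray of $fw_2$ for some $w_2\in B_n$. Both points leave every compact set as $|\gam|\to\infty$. By \eqref{eq:faces}, any limit point $(v_1,v_2,v_3)$ of $(w_1,w_2,w')$ has the required properties.
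\end{proof}

\section{The Bowen-Margulis measure}\label{sec:bm}

Let $\cO_R(p,q)$ be the set of horofunctions $\xi$ such that $[p,\bar\xi)$ meets the open ball of radius $R$ about $q$.

\begin{proposition}\label{prop:bm}
Suppose $h(\mu)=\delta$ and almost every vector has extremal endpoints. Then Theorem \ref{thm:main}(a) holds.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:faces} the endpoints are almost surely smooth as well.

\emph{Step 1: the Shadow Lemma.} Take a recurrent $v$ with extremal endpoints, say $a_n^{-1}\phi^{t_n}v\to v$. By \eqref{eq:faces}, along a subsequence $a_n^{\pm1}/\|a_n^{\pm1}\|$ converges to a map $T^\pm$ with image $\R v^\pm$. Given $x,y\in\overline\Om$, irreducibility provides $f_1,f_2\in\Gam$ with $T^-f_1x\neq0$ and $T^+f_2y\neq0$. Then $[a_n^{-1}f_1x,a_nf_2y]$ meets $\Om$ for large $n$. By compactness there are a finite $\Sigma\subset\Gam$ and an $R$ such that, for all $x,y\in\overline\Om$, some segment $[x,fy]$ with $f\in\Sigma$ meets the open $R$-ball about $o$.

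Let $\nu$ be a conformal density. It follows that its Bowen-Margulis measure is nonzero. Also the sets $f^{-1}\cO_R(p,o)$, $f\in\Sigma$, cover the boundary, so $\nu_o(\cO_R(p,o))\geq c>0$ for all $p\in\Om$. As in Roblin's proof of Sullivan's lemma \cite{Roblin},
\begin{equation}\label{eq:shadow}
\nu_o(\cO_R(o,\gam o))=\nu_{\gam^{-1}o}(\cO_R(\gam^{-1}o,o))\geq ce^{-\delta|\gam|}.
\end{equation}

\emph{Step 2: endpoints are charged.} Let $\mu'$ be any ergodic measure of full entropy, and let $B$ be compact with $\mu'(B)>0$. We claim that
\begin{equation}\label{eq:charged}
\nu_o\{\xi:\bar\xi\in F(w^+)\text{ for some }w\in B\}>0.
\end{equation}
Let $O_t$ be the union of the shadows $\cO_R(o,\gam o)$ with $\gam\in S(B)$ and $|\gam|\geq t$. The shadows of the elements of $\Gam_j$ have bounded overlap. So for $j\geq t$, \eqref{eq:shadow} bounds $\sum_{S(B)\cap\Gam_j}e^{-\delta|\gam|}$ by a constant times $\nu_o(O_t)$. Proposition \ref{prop:pole} now shows that $\bigcap_tO_t$ has positive measure. Every point of this intersection belongs to the set in \eqref{eq:charged}, by \eqref{eq:faces} and compactness of $B$.

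\emph{Step 3: uniqueness.} Call a vector generic if its forward time averages converge to $\mu$ on $C_c(T^1M)$. Let $\mathcal G$ be the $\Gam$-invariant set of $\xi$ for which $\bar\xi$ is smooth and extremal and one, hence every, vector pointing to $\bar\xi$ is generic. By \eqref{eq:charged} for $\mu$, every conformal density charges $\mathcal G$. Its restriction to the complement of $\mathcal G$, if nonzero, would again be a conformal density. So $\mathcal G$ has full measure.

Now apply \eqref{eq:charged} to $\mu'$, with $B$ consisting of vectors generic for $\mu'$. Some $w\in B$ has $\bar\xi\in F(w^+)$ with $\xi\in\mathcal G$. Then $w^+=\bar\xi$, and so $\mu'=\mu$. By ergodic decomposition $\mu$ is the only measure of full entropy. In particular it is invariant under time reversal.

Let $m$ be a Bowen-Margulis measure. We have shown that $m$-almost every vector is generic for $\mu$ in both time directions. For $\psi_1,\psi_2\in C_c(T^1M)$, average the identity $m(\psi_1\cdot\psi_2\circ\phi^t)=m(\psi_1\circ\phi^{-t}\cdot\psi_2)$ over $t\in[0,T]$ and let $T\to\infty$. This gives $m(\psi_1)\mu(\psi_2)=\mu(\psi_1)m(\psi_2)$. So $m$ is a positive multiple of $\mu$.
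\end{proof}

\begin{proposition}\label{prop:converse}
A Bowen-Margulis measure $m$ of mass one has entropy $\delta$.
\end{proposition}

\begin{proof}
Let $B\subset T^1\Om$ be a Borel set of positive measure which injects into $T^1M$, with $\pi B$ within $R$ of $o$. Consider the first return map of $\phi^1$ to the image of $B$. Partition $B$ according to the element $g(v)\in\Gam$ such that the return lands in $g(v)B$. Since $|g|$ is integrable and $\delta<\infty$, this partition has finite entropy.

On an atom of its $n$th refinement, the $n$th return lands in a fixed $\gam B$, and $|\gam|\geq n-2R$. Every $\xi$ over the forward endpoint of a vector in this atom satisfies $\beta_\xi(o,\gam o)\geq|\gam|-4R$. By conformality these $\xi$ have $\nu_o$-measure $O(e^{-\delta|\gam|})$, so the atom has measure $O(e^{-\delta n})$. Thus the return map has entropy at least $\delta$, and Abramov's formula gives $h(m)\geq m(B)\delta$. Let $m(B)\to1$. The reverse inequality follows from Proposition \ref{prop:pole} and ergodic decomposition.
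\end{proof}

\section{Limit sets}\label{sec:limitsets}

For $b\in\fa$, define $\Phi_b\colon U_{-b}L_bU_b\to L_b$ by $\Phi_b(u^-\ell u^+)=\ell$.

\begin{lemma}\label{lem:crossratio}
Suppose $1\in\cX_b$. Let $H<L_b$ be a closed subgroup containing $\Phi_b(f)$ for all $f\in\Gam\cap U_{-b}L_bU_b$. Then its Lie algebra $\fh$ is an ideal of $\fl_b$, and contains every simple ideal of $\fl_b$ which is not an ideal of $\fg$.
\end{lemma}

\begin{proof}
The elements $\Phi_b(f)$ are Zariski dense in $L_b$, so $\fh$ is an ideal. If $f_i=u_i^-\ell_iu_i^+\in\Gam$, then $\Phi_b(f_1f_2)=\ell_1\Phi_b(u_1^+u_2^-)\ell_2$ whenever this is defined. Here $(u_1^+)^{-1}P_{-b}=f_1^{-1}P_{-b}$ and $u_2^-P_b=f_2P_b$. By minimality, $\Phi_b(u^+u^-)\in H$ for all $u^\pm\in U_{\pm b}$ near $1$ with $(u^+)^{-1}P_{-b}\in\Lam_{-b}$ and $u^-P_b\in\Lam_b$. These values lie in the identity component of $H$, and these pairs $(u^+,u^-)$ are Zariski dense by (L1).

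Let $\mathfrak s$ be a simple ideal of $\fl_b$ not contained in $\fh$. Then $[\fh,\mathfrak s]=0$, so $\Phi_b(u^+u^-)$ centralizes $\mathfrak s$ for all $u^\pm$ near $1$. Take the mixed second derivative. For $X^\pm$ in the Lie algebras of $U_{\pm b}$, the $\fl_b$-component of $[X^+,X^-]$ centralizes $\mathfrak s$, and so is orthogonal to $\mathfrak s$ for the Killing form. This form puts the two Lie algebras in duality, so $\mathfrak s$ centralizes both. Hence $\mathfrak s$ is an ideal of $\fg$.
\end{proof}

Call a vector in a plane $\fp\subset\fa$ \emph{generic} if every root vanishing at it vanishes on $\fp$.

\begin{proposition}\label{prop:plane}
Let $G_1$ be a simple factor of $G$, and let $\fp\subset\fa$ be a plane which projects injectively to $\fg_1$. Suppose $b_0\in\fp$ is generic and $\cX_{b_0}\subset\cX_b$ for all generic $b\in\fp$. Then $\Lam_{b_0}$ is $G_1$-invariant.
\end{proposition}

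\begin{proof}
The generic vectors form finitely many open sectors, and $P_b$ is constant on each. Let $b_1$ lie in a sector adjacent to that of $b_0$, and let $c\neq0$ lie on the common ray. We show that $\cX_{b_0}=\cX_{b_1}$, and that this set is right invariant under the root groups of $G_1$ whose roots vanish at $c$. The hypothesis then holds for $b_1$, and we can continue around the plane. Every root vanishes on one of the rays, so $\cX_{b_0}G_1=\cX_{b_0}$. This proves the proposition.

The groups $L_c\cap P_{b_0}=L_c\cap P_{-b_1}$ and $L_c\cap P_{b_1}=L_c\cap P_{-b_0}$ are opposite parabolic subgroups of $L_c$. Let $\cF_0$ and $\cF_1$ be the corresponding flag manifolds. For $x\in\cX_c$ and $b\in\{\pm b_0,\pm b_1\}$ put
\[
\Lam_b(x)=\{\ell(L_c\cap P_b):\ell\in L_c,\ x\ell P_b\in\Lam_b\}.
\]
These sets are closed and nonempty. They lie in $\cF_0$ for $b=b_0,-b_1$, and in $\cF_1$ for $b=b_1,-b_0$.

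\emph{Step 1: the four sets are Zariski dense.} Choose a regular $b\in\fa$ with $Q:=P_b\subset P_{b_0}$. Let $y$ be $b$-loxodromic, with associated element $g\in\Gam$. Since $y\in\cX_{b_0}\subset\cX_{b_1}$, the points of $\Lam_b$ over $yP_{b_1}$ form a nonempty closed $g$-invariant set. By the Bruhat decomposition, every forward $g$-orbit in $G/Q$ converges to a point $ywQ$ with $w$ in the Weyl group. Thus $ywQ\in\Lam_b$ for some $w$ with $wQw^{-1}\subset P_{b_1}$. For each of these finitely many $w$, the condition on $y$ is closed and $\Gam$-invariant. By (L2), a single $w$ works for all $y\in\cX_b$. Note that $w\in P_c$.

Given $x\in\cX_c$, let $\mathcal Z$ be the Zariski closure of $\{y\in xP_c:yQ\in\Lam_b\}$. If $y$ belongs to this set, then $yq\in\cX_b$ for a Zariski dense set of $q\in Q$, by (L1). So $yQwQ\subset\mathcal Z$. Hence $\mathcal Z$ is right invariant under the group generated by $Q$ and $w$. This group contains $L_c\cap U_{b_0}$ and $L_c\cap U_{b_1}$, which generate a normal subgroup of $L_c$ transitive on $\cF_0$ and $\cF_1$. Therefore $\Lam_{b_0}(x)$ and $\Lam_{b_1}(x)$ are Zariski dense. Since $\cX_{-b_i}=\cX_{b_i}$, the same proof applies to the other two sets.

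\emph{Step 2: $\cX_{b_1}\subset\cX_{b_0}$.} Let $x$ be $b_1$-loxodromic, with $xme^{b'}x^{-1}\in\Gam$. The element $me^{b'}$ preserves the four sets. Its negative powers contract the open orbit of $L_c\cap U_{b_1}$ in $\cF_0$ to the base point. By Step 1, $\Lam_{b_0}(x)$ contains the base point. Using positive powers in $\cF_1$, so does $\Lam_{-b_0}(x)$. Thus $x\in\cX_{b_0}$, and (L2) gives the inclusion.

\emph{Step 3: invariance.} We claim that $\Lam_{b_0}(x)=\Lam_{-b_1}(x)$ for all $x\in\cX_c$. By Step 1, a point of $\Lam_{b_0}(x)$ is opposite to some point of $\Lam_{-b_0}(x)$. It is therefore represented by an $\ell$ with $x\ell\in\cX_{b_0}=\cX_{b_1}$, and so lies in $\Lam_{-b_1}(x)$. The reverse inclusion is symmetric.

Call this common set $A(x)$. By its two descriptions, it does not change when $x$ is moved inside $\cX_c$ by right multiplication by $U_c$, or by $U_{-c}$. Also $A(\gam x\ell)=\ell^{-1}A(x)$ for $\gam\in\Gam$ and $\ell\in L_c$. Fix $x$, and conjugate $\Gam$ so that $x=1$. If $f=u^-\ell u^+\in\Gam$ with $u^\pm\in U_{\pm c}$, then $u^-\ell$ and $u^-$ lie in $\cX_c$, and
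\[
A(1)=A(f)=A(u^-\ell)=\ell^{-1}A(u^-)=\ell^{-1}A(1).
\]
So Lemma \ref{lem:crossratio} applies to the stabilizer of $A(1)$ in $L_c$. The $\fg_1$-component of $c$ is nonzero, so this stabilizer contains the root groups of $L_c\cap G_1$. The same holds with $-b_0$ in place of $b_0$. This is the required invariance of $\cX_{b_0}$.
\end{proof}

\section{The Haar measure}\label{sec:haar}

In this section $h(\mu)=\delta$ and $\Gam<G$.

\subsection{Frames}

By ergodicity, $\lam(v)$ is almost surely conjugate to a fixed $\lam\in\fa$. Write $L=L_\lam$, $U^\pm=U_{\pm\lam}$ and $\Phi=\Phi_\lam$. Let $E^+$ and $E^-$ be the top and bottom eigenspaces of $\lam$. Let $Z$ be the normal subgroup of $L$ whose elements act on $E^-\oplus E^+$ as a scalar.

The convex bodies $I^\pm(v)=\{z:0\leq z\leq v^\pm\}\subset E(v^\pm)$ determine $v$. If $\Ad(x)\lam=\lam(v)$, then $(x^{-1}I^-(v),x^{-1}I^+(v))$ is a pair of convex bodies in $E^-$ and $E^+$, defined up to a common scalar. The group $L/Z$ acts properly on such pairs, and the flow acts on them through $e^{t\lam}$. So the $L$-orbit of this pair is almost surely that of a fixed pair $(I^-,I^+)$. A \emph{frame} over $v$ is a coset $xZ$ with
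\[
\Ad(x)\lam=\lam(v),\qquad xI^\pm=I^\pm(v).
\]
The frames over $v$ form an orbit of a compact subgroup of $L/Z$.

Let $F^\pm\subset E^\pm$ be the open cones generated by the interiors of $I^\pm$. All frames lie in the locally compact space
\[
Y=\{xZ\in G/Z:x\,\PP(F^-+F^+)\subset\Om\}.
\]
The group $\Gam$ acts properly on $Y$. The closed subgroup $L_F<L$ preserving the pair $(F^-,F^+)$ acts on the right, and $e^{t\lam}$ lifts the geodesic flow. Choose an ergodic probability measure $\hat\mu$ on $\Gam\backslash Y$, carried by frames and projecting to $\mu$. After conjugating the model we may assume that $1$ is a frame in the support of $\hat\mu$. It lies over a vector $v_0$, and we take $o=v_0^-+v_0^+$. A frame $x$ then lies over $xv_0$. By recurrence, \eqref{eq:oseledets} and (L3), almost every frame belongs to $\cX_\lam$. Hence so does $1$. Put
\[
H=\{\ell\in L_F:\hat\mu\ell=\hat\mu\}.
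\]
This is a closed subgroup of $L$ containing $Z$ and $e^{\R\lam}$.

If $x$ is a frame and $u\in U^\pm$, then by \eqref{eq:oseledets} the operator norm of $xux^{-1}-1$ at the point $xe^{t\lam}o$ tends to $0$ as $t\to\pm\infty$. So the footpoints $xe^{t\lam}o$ and $xue^{t\lam}o$ are asymptotic. Moreover, for $t_n\to\pm\infty$, $\gam_n\in\Gam$ and $y\in Y$,
\begin{equation}\label{eq:stable}
\gam_nxe^{t_n\lam}\to y\quad\Longleftrightarrow\quad\gam_nxue^{t_n\lam}\to y\qquad\text{in }G/Z.
\end{equation}

\subsection{The Hopf argument}

\begin{lemma}\label{lem:hopf}
Let $\cT$ be a $\Gam$-invariant set of frames of full measure, and let $B$ be a set of frames of positive measure. Let $f\in\Gam$ satisfy $x^{-1}fx'\in U^-LU^+$ for all $x,x'\in B$. Then there are $x_1,x_2\in B$, $x_3\in\cT$, $u^\pm\in U^\pm$ and $\ell_1,\ell_2\in H$ with
\[
x_3=x_1u^-\ell_1=fx_2u^+\ell_2.
\]
\end{lemma}

\begin{proof}
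We may assume that all frames in $B$ and $\cT$ are generic for $\hat\mu$ in both time directions. Proposition \ref{prop:splice} gives frames $x_i$ over vectors $v_i$. By \eqref{eq:flag} the displayed equations hold with $\ell_i\in L$.

We check that $\ell_1\in L_F$. We have $x_3F^-=x_1F^-$, and $u^-$ is trivial on $E^-$, so $\ell_1F^-=F^-$. Modulo $K(v_1^-)=K(v_3^-)$, both $x_1F^+$ and $x_3F^+$ coincide with $C$, by Lemma \ref{lem:faces}. Since $x_1u^-x_1^{-1}$ is trivial on this quotient, $\ell_1F^+=F^+$.

By \eqref{eq:stable}, $x_1u^-$ is backward generic for $\hat\mu$. So $x_3$ is backward generic for both $\hat\mu$ and $\hat\mu\ell_1$, and $\ell_1\in H$. The proof for $\ell_2$ is symmetric.
\end{proof}

\begin{proposition}\label{prop:hopf}
\leavevmode
\begin{enumerate}[(i)]
\item $H$ contains $\Phi(f)$ for all $f\in\Gam\cap U^-LU^+$. In particular Lemma \ref{lem:crossratio} applies to $H$.
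\item A measurable, $\Gam$-equivariant, $H$-invariant map $\sigma$ from $Y$ to a countable $\Gam$-set is almost everywhere equal to a fixed point of $\Gam$.
\end{enumerate}
\end{proposition}

\begin{proof}
In Lemma \ref{lem:hopf} we have $\Phi(x_1^{-1}fx_2)=\ell_1\ell_2^{-1}\in H$. Letting $B$ shrink to $1$ proves (i).

For (ii), we may assume that $\sigma$ is strictly equivariant and invariant on an invariant set of full measure. Choose a compact subset $\cK$ of that set on which $\sigma$ is locally constant, and whose image in $\Gam\backslash Y$ has measure greater than $1/2$. Let $\cT$ consist of the frames of that set which spend more than half of their time in $\Gam\cK$, in both directions. Let $\sigma_0$ be a value taken with positive measure, and let $x_0$ be in the support of $\hat\mu$ restricted to $\sigma^{-1}(\sigma_0)$. Given $f\in\Gam\cap x_0U^-LU^+x_0^{-1}$, apply Lemma \ref{lem:hopf} to a small neighborhood of $x_0$ intersected with $\cT\cap\sigma^{-1}(\sigma_0)$.

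There are $t_n\to\infty$ at which both $fx_2e^{t_n\lam}$ and $x_3e^{t_n\lam}$ lie in $\Gam\cK$. We may assume that $\gam_nfx_2e^{t_n\lam}\to y\in\cK$. Then $\gam_nx_3e^{t_n\lam}\to y\ell_2$ by \eqref{eq:stable}. Since $\sigma$ is locally constant on the closed set $\Gam\cK$ and $\sigma(y\ell_2)=\sigma(y)$, we get $\sigma(x_3)=f\sigma_0$. In backward time we get $\sigma(x_3)=\sigma_0$. The elements of $\Gam$ in a nonempty Zariski open set generate $\Gam$, so $\Gam$ fixes $\sigma_0$. Ergodicity finishes the proof.
\end{proof}

\subsection{A second direction of recurrence}

Given a simple factor $G_1$, write $G=G_1\times G_2$, $V=V_1\otimes V_2$, $\lam=\lam_1+\lam_2$ and $E^\pm=E_1^\pm\otimes E_2^\pm$. Call $G_1$ \emph{saturated} if $\lam_1\neq0$ and there is a $b\in\fa$ with the following properties: $P_b\subset P_\lam$, the set $\Lam_b$ is $G_1$-invariant, and the $\fg_1$-component of $b$ has a simple smallest eigenvalue on $V_1$.

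\begin{proposition}\label{prop:saturated}
If $\lam_1\neq0$ and one of $E_1^\pm$ has dimension at least two, then $H$ contains a noncompact simple subgroup of $G_1$, and $G_1$ is saturated.
\end{proposition}

\begin{proof}
By Proposition \ref{prop:hopf}(i), $H$ contains the connected group $H_1$ with Lie algebra $[\fl,\fl]\cap\fg_1$. Choose $h\in\fa\cap\fh_1$ regular in $\fh_1$. By proximality, $h$ has simple largest and smallest eigenvalues on each of $E_1^\pm$. In particular it is not scalar on one of them, and $H_1$ is noncompact.

\emph{Step 1: Lyapunov exponents.} The plane $\fp=\R\lam+\R h$ acts ergodically on $(\Gam\backslash Y,\hat\mu)$. The norms $\|\cdot\|_{xe^bo}$ form a linear cocycle over this action. It is bounded for bounded $b$, because $e^b$ preserves $F^-+F^+$. The Oseledets theorem for higher rank abelian actions \cite{BRW} gives an invariant splitting of $V$ whose exponents are linear in $b$. As in Section \ref{sec:asymptotic}, we obtain for almost every $x$ a linear map $\lam_x\colon\fp\to\fg$, modulo scalars, with commuting diagonalizable values and
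\[
\|z\|_{xe^{sb}o}=e^{o(s)}\|e^{-s\lam_x(b)}z\|\qquad(s\to\pm\infty).
\]
By ergodicity $\lam_x=\Ad(g_x)\circ\kappa$, for some $g_x\in G$ and a fixed $\kappa\colon\fp\to\fa$ with $\kappa(\lam)=\lam$.

If $xe^b$ is a frame and $z\in E^\pm$, then $\|xz\|_{xe^bo}=\|e^{-b}z\|_{v_0^\pm}$, by Lemma \ref{lem:faces}. So on each of $E_1^\pm$, the $\fg_1$-component of $\kappa(h)$ is conjugate to $h$ plus a scalar. It follows that $\kappa(\fp)$ is a plane projecting injectively to $\fg_1$. Take $b_0=\lam+\ep h$ with $\ep>0$ small. Then $\kappa b_0$ is generic in $\kappa(\fp)$, the roots positive at $\lam$ are positive at $\kappa b_0$, and the $\fg_1$-component of $\kappa b_0$ has a simple smallest eigenvalue on $V_1$.

By recurrence and (L3), applied to one vector in each sector, for almost every $x$ we have $g_x\in\cX_{\kappa b}$ for all generic $\kappa b$. Call such frames \emph{regular}, and put $\xi^\pm(x)=g_xP_{\pm\kappa b_0}$. It remains to show that the pairs $(\xi^-(x),\xi^+(x))$ are dense in $\Lam_{-\kappa b_0}\times\Lam_{\kappa b_0}$. Indeed, this gives $\cX_{\kappa b_0}\subset\cX_{\kappa b}$, and Proposition \ref{prop:plane} applies.

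\emph{Step 2: density.} The flag $\xi^+(x)$ is determined by growth rates along the path $xe^{sb_0}o$, $s\geq0$. So it does not change when the path is moved a bounded distance. For regular $x$ and $x'$ we therefore have $\xi^+(x)=\xi^+(x')$ in two cases. The first is $x'\in x(H\cap P_h)$, because conjugation by $e^{-sb_0}$ keeps each element of $H\cap P_h$ bounded in $L_F$. The second is $x'\in xU^+$, because the Lie algebra of $xU^+x^{-1}$ is exponentially contracted along the path, by the choice of $\ep$. The same holds for $\xi^-$, with $P_{-h}$ and $U^-$.

Let $O^\pm\subset\Lam_{\pm\kappa b_0}$ be nonempty open sets. By minimality, the set of regular $x$ with $\xi^-(x)\in O^-$ has positive measure. Let $(x_0,\xi)$ be in the support of the distribution of $(x,\xi^+(x))$ on this set. The set of $f\in\Gam$ with $f\xi\in O^+$ is Zariski dense, since finitely many of its left translates cover $\Gam$. Choose such an $f$ with $x_0^{-1}fx_0\in U^-LU^+$. We obtain a set $B$ of regular frames, of positive measure, which satisfies the hypothesis of Lemma \ref{lem:hopf}, and on which $\xi^-\in O^-$ and $f\xi^+\in O^+$.

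By Fubini's theorem, for almost every $x\in B$ the set $\{\ell\in H:x\ell\in B\}$ has positive Haar measure. Also, for almost every $x$, the frame $x\ell$ is regular for almost every $\ell\in H$. Apply Lemma \ref{lem:hopf} so that $x_1,x_2$ have the first property and $x_3$ has the second. By the invariance under $U^\pm$, both sets
\[
\{\ell\in H:\xi^\pm(x_3\ell)\in O^\pm\}
\]
have positive measure. Up to null sets they are pulled back from $H/(H\cap P_{\pm h})$. These two spaces are opposite flag manifolds of $H_1$, and $H$ has an open orbit of full measure in their product. So the two sets intersect, which proves density.
\end{proof}

\subsection{Homogeneity}

We use twice the following standard observation. Suppose $G=N\times N'$ and $\Gam\cap N$ is a lattice in $N$. The projection of $\Gam$ to $N$ normalizes this lattice, so it is discrete and contains the lattice with finite index. Hence
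\begin{equation}\label{eq:split}
(\Gam\cap N)\times(\Gam\cap N')\text{ has finite index in }\Gam.
\end{equation}
Let $H_u$ be the group generated by the noncompact simple factors of the identity component of $H$. It is normal in $H$.

\begin{proposition}\label{prop:ratner}
Suppose $G_1$ is saturated. Then $\lam\in\fg_1$, and $Z$ is a compact subgroup of $G_1$. There is a connected normal subgroup $N\supset H_u$ of $G$ such that $\Gam\cap N$ is a lattice in $N$, and such that if $G_1\subset N$, then $\mu$ is the image of Haar measure on $(\Gam\cap N)\backslash N$ under $x\mapsto xv_0$.
\end{proposition}

\begin{proof}
Let $b$ be as in the definition of saturation. Lift $P_\lam\in\Lam_\lam$ to $\Lam_b$, move it by an arbitrary element of $G_1$, and lift again to a minimal parabolic in the limit set. By (L4), for every extreme weight vector $\alpha_1\in V_1^*$ we obtain a nonzero $\alpha_1\otimes\alpha_2\in C^*$, where $\alpha_2$ vanishes on all eigenspaces of $\lam_2$ except the bottom one. This functional is positive at $o\in E^-\oplus E^+$.

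If $\lam_2\neq0$, then $\alpha_2$ vanishes on $E_2^+$, and choosing $\alpha_1$ to vanish on $E_1^-$ gives a contradiction. So $\lam_2=0$. Then $E_2^\pm=V_2$ and $Z\subset G_1$. Moreover no $\alpha_1$ vanishes on both of $E_1^\pm$. That is, every extreme weight of $V_1$ occurs in $E_1^-\oplus E_1^+$. An element of $\fa\cap\fg_1$ on which all extreme weights agree is zero, so the Lie algebra of $Z$ meets $\fa$ trivially. As $Z$ is an algebraic normal subgroup of $L$, it is compact.

Thus $\hat\mu$ lifts to an $H$-invariant probability measure $\bar\mu$ on $\Gam\backslash G$. The group $H_u$ is generated by unipotent elements. By Ratner's theorem \cite{Ratner}, which holds for any discrete $\Gam$, the $H_u$-ergodic component of $\bar\mu$ at $\Gam x$ is the Haar measure on a closed orbit $\Gam\backslash\Gam N_xx$. Here $N_x\supset xH_ux^{-1}$ is a closed connected subgroup in which $\Gam\cap N_x$ is a lattice, and these groups belong to a countable family \cite[Theorem 1.1]{Ratner}. The map $x\mapsto N_x$ is $\Gam$-equivariant. It is $H$-invariant because $H$ normalizes $H_u$ and preserves $\bar\mu$. By Proposition \ref{prop:hopf}(ii) it is almost surely equal to a group $N$ normalized by $\Gam$, hence normal in $G$.

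If $G_1\subset N$, then the closed $N$-orbits are invariant under $Z$ and $e^{t\lam}$. By ergodicity $\bar\mu$ is carried by one of them, namely the orbit of the support point $1$.
\end{proof}

\subsection{The classification}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Replace $\Gam$ by $\Gam\cap G$, and $\mu$ by an ergodic lift to the finite cover. If Proposition \ref{prop:saturated} applies to some factor $G_1$, then the normal subgroup $N$ of Proposition \ref{prop:ratner} contains $G_1$. It has rank at least two, since it contains the commuting groups $e^{\R\lam}$ and $H_u\neq1$. This is (b).

Otherwise, let $G''$ be the product of the factors in which $\lam$ vanishes, and let $G'$ be the product of the others. Then $E^\pm=\R z^\pm\otimes V''$ for some $z^\pm\in V'$, and $v_0^\pm=z^\pm\otimes y^\pm$. If $G''$ is trivial, then almost every vector has extremal endpoints, and Proposition \ref{prop:bm} gives (a) with $\Om'=\Om$.

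Suppose $G''$ is nontrivial. Then $Z\subset G'$, and $Ze^{\R\lam}$ has index at most two in $L\cap G'$. So $H'':=H\cap G''$ has index at most two in the projection $\pr''H$. This projection contains $\pr''\Gam$, by Proposition \ref{prop:hopf}(i).

We need one estimate. For a compact $\cK\subset G$ with $\cK o\subset\Om$,
\begin{equation}\label{eq:bounded}
\{z\in Z:\cK h\cap\Gam\cK z\neq\varnothing\text{ for some }h\in G''\}\text{ is bounded.}
\end{equation}
Indeed, let $xh=\gam yz$ with $x,y\in\cK$, and scale $z$ to be the identity on $E^-\oplus E^+$. Since $h$ and $z$ act on different tensor factors, $\|\gam\|\asymp\|h\|\|z^{-1}\|$. Since $\gam$ preserves $\Om$, also $\|\gam\|\asymp\|\gam yo\|=\|xho\|=O(\|h\|)$. So $\|z^{-1}\|$ is bounded. The same argument for $\gam^{-1}$ bounds $\|z\|$.

\emph{Case 1: $H''$ is not discrete.} Its Lie algebra is an ideal, so $H$ contains a simple factor $G_0$ of $G''$. Choose a nonzero $h\in\fa\cap\fg_0$. By the ergodic theorem and \eqref{eq:bounded}, for almost every frame $x$ the orbit $\Gam xe^{sh}$ spends a positive proportion of time in some compact subset of $\Gam\backslash G$. By Fubini's theorem this holds at almost every point of some coset $xG_0$. The complementary factor commutes with $h$, so it holds at Haar-almost every point of $\Gam\backslash G$.

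The time average of the indicator of a large compact set is therefore a nonzero $e^{sh}$-invariant function in $L^1\cap L^2(\Gam\backslash G)$. By the Mautner phenomenon it is $G_0$-invariant. It is then invariant under the identity component $N_0$ of $\overline{\Gam G_0}$, which is normal in $G$ by Zariski density. Hence $\Gam\cap N_0$ is a lattice in $N_0$.

If $N_0\subset G''$, the projection $\Gam\backslash Y\to\pr_{N_0}(\Gam)\backslash N_0$ is flow-invariant, so it is almost surely constant. This contradicts the $G_0$-invariance of $\hat\mu$. So $N_0$ contains a simple factor $G_1$ of $G'$. By \eqref{eq:split} all limit sets are $N_0$-invariant, so $G_1$ is saturated. The group $N$ of Proposition \ref{prop:ratner} contains $G_0$, and $\Gam N$ is closed. Thus $N\supset N_0\supset G_1$, and (b) holds with $N$ in the role of $G'$.

\emph{Case 2: $H''$ is discrete.} Then $\pr''\Gam$ is discrete. The projection of $\Gam\backslash Y$ to $\pr''\Gam\backslash G''$ is flow-invariant, so it is almost surely the identity coset. Thus $\hat\mu$ is a probability measure on $\Gam'\backslash(Y\cap G'/Z)$, where $\Gam'=\Gam\cap G'$. By recurrence and \eqref{eq:oseledets}, $\Gam'$ projects nontrivially to each simple factor of $G'$. Being normal in $\Gam$, it is Zariski dense in $G'$. So its normalizer in $G'$, which contains $\pr'\Gam$, is discrete.

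Choose a compact $\cK\subset G'$ representing a set of frames of measure greater than $1/2$ in the quotient. For each $h\in H''$, invariance of $\hat\mu$ gives $x,y\in\cK$, $z\in Z$ and $\gam\in\Gam$ with $xh=\gam yz$. Then $\pr''\gam=h$, while by \eqref{eq:bounded} the element $\pr'\gam$ lies in a fixed finite set. Hence $\Gam''$ has finite index in $\pr''\Gam$, and $\Gam'\times\Gam''$ has finite index in $\Gam$.

By (L1) and (L4) there is an $\alpha'\otimes\alpha''\in C^*\smallsetminus\{0\}$ with $\alpha''(y^\pm)\neq0$. Rescale $z^\pm$ and $y^\pm$ so that $\alpha''(y^\pm)=1$. The open cone $C'=(1\otimes\alpha'')C\subset V'$ is $\Gam'$-invariant and lies in a half-space. By irreducibility it is properly convex. Put $\Om'=\PP(C')$. For a frame $x\in G'$, the vectors $xz^\pm$ lie in $\overline{C'}$ and their sum lies in $C'$. By recurrence they almost surely lie in $\partial C'$.

So $x\mapsto(xz^-,xz^+)$ sends $\hat\mu$ to an ergodic measure $\mu'$ on $T^1(\Om'/\Gam')$, and the map in (a) sends $\mu'$ to $\mu$. Therefore
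\[
\delta=h(\mu)\leq h(\mu')\leq\delta_{\Gam'}\leq\delta.
\]
The Lyapunov exponents of $\mu'$ are determined by the return elements, so they are the eigenvalues of $\lam$ on $V'$. The extreme ones are simple. By Lemma \ref{lem:faces} and Proposition \ref{prop:bm}, $\mu'$ is a Bowen-Margulis measure.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $G''$ is nontrivial in Theorem \ref{thm:general}, then $\Gam'$ and $\Gam''$ are both infinite, which is excluded. So either (b) holds, or we are in the case of the proof above where almost every vector has extremal endpoints. In that case Proposition \ref{prop:bm}, applied to the original group $\Gam$, gives (a). The converse is Proposition \ref{prop:converse}.
\end{proof}

\end{document}
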